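# Density Profiles of Rotating Fermions at Arbitrary Trap Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the density of non-interacting fermions in a rotating anisotropic trap through the whole crossover from two dimensions to one. For a harmonic trap we give an explicit formula for the profile and its Friedel oscillations in every Landau level, with an error bound uniform in anisotropy, rotation and particle number. We also find the exact order of the largest error of a smoothed local density approximation. As the squeezing parameter $s$ grows, a level holding $M$ particles changes character twice: at its tips when $s\sim M^{1/6}$, and in its bulk when $s\sim M^{1/2}$. We then prove the corresponding two-term law for smooth elongated traps of general shape, with arbitrary Landau level mixing. The Friedel amplitude is set by the product of the transverse wavefunctions at the two Fermi points. Its thermal damping is obtained explicitly.

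## I. Introduction

Rotating anisotropic traps are now used to squeeze condensates into the lowest Landau level (LLL) and to prepare quantum Hall states of a few fermions [1]. For spin polarized fermions, the anisotropy turns a two dimensional droplet into a one dimensional gas. Ghazanfari and Oktel [2] studied this crossover numerically, starting from the wavefunctions of Fetter [3]. They found Landau level plateaus at small anisotropy and semicircles with Friedel oscillations at large anisotropy, and placed the crossover at $\omega_y^2=\omega_x^2+4\Omega^2$. Their two local density approximations (LDA) apply only in the two limits, and they noted that their estimate of the Friedel amplitude is too large.

More is known in special cases. The layered profile in an isotropic trap is well understood [4]. The anisotropic LLL is the elliptic Ginibre ensemble of random matrix theory [5]. Its crossover was found by Fyodorov, Khoruzhenko and Sommers in the bulk [6] and by Bender at the edge [7], and bulk universality has been studied recently [8]. Refined asymptotics exist at fixed anisotropy [9,10]. In the crossover, the bulk formula of Akemann, Duits and Molag [10] has a remainder of relative order $1/N$, which is the size of the Friedel oscillations. For higher levels, Demni and Mouayn [11] constructed the eigenfunctions.

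Anharmonic LLL droplets have been treated semiclassically at fixed shape [12]. Without rotation, the Friedel term of a strictly one dimensional gas goes back to Kohn and Sham [13], and rigorous leading order results are given in [14].

In this paper we go beyond these works in three ways. We control the density of every Landau level at every point, uniformly in the anisotropy and with a sharp error. We compute the Friedel term through the crossover, which to our knowledge is new even for the LLL. Finally, we show that this term has a universal form in anharmonic traps, where the problem is not solvable and Landau levels mix.

Section II reduces the density to a single oscillator problem. Section III identifies the regimes, and Section IV gives the explicit profile. Sections V and VI treat anharmonic traps and temperature, and Section VII concludes. An estimate for Hermite functions is proved in the Appendix.

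## II. Single Particle Problem

We set $\hbar$, $k_B$ and the particle mass to one. In the rotating frame

$$H=\tfrac12(p_x^2+p_y^2)+\tfrac12\omega_x^2x^2+\tfrac12\omega_y^2y^2-\Omega L_z,\qquad 0<\Omega<\omega_x\le\omega_y .$$

Let $\kappa_{x,y}^2=\omega_{x,y}^2-\Omega^2$. The normal frequencies $\omega_+<\omega_-$ solve $(\omega^2-\kappa_x^2)(\omega^2-\kappa_y^2)=4\Omega^2\omega^2$. The energies are $E_{nm}=(n+\frac12)\omega_-+(m+\frac12)\omega_+$, where $n$ labels the Landau level. We use Fetter's parameters [3],

$$\beta_+^2=\frac{\kappa_x^2-\omega_+^2}{\kappa_y^2-\omega_+^2},\qquad \beta_-^2=\frac{\omega_-^2-\kappa_y^2}{\omega_-^2-\kappa_x^2},\qquad \gamma=\frac{\omega_-^2-\omega_+^2}{2\Omega},$$

and define the squeezing parameter $s=(\beta_+\beta_-)^{-1/2}\ge1$. The parameter $c$ of Ref. [2] equals $(s^2-1)/(s^2+1)$.

Write $H=\sum_\pm\frac12\omega_\pm(Q_\pm^2+P_\pm^2)$, and choose the phases of the modes so that $x$ contains only $Q_\pm$. The equation of motion $\ddot x+\kappa_x^2x=2\Omega\dot y$ then fixes $y$. The commutators $[x,y]=0$ and $[x,\dot x]=i$ fix the scales, giving

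$$X\equiv\sqrt{\gamma/\beta_-}\,x=sQ_++Q_-,\qquad Y\equiv\sqrt{\gamma\beta_-}\,y=-P_+/s+P_- .$$

The joint eigenfunctions of $X$ and $Y$ are $\sqrt{s/2\pi}\,\delta(sq_++q_--X)e^{-isYq_+}$. Let $h_n$ denote the normalized Hermite functions. If level $n$ holds $M_n$ particles, the ground state density is therefore

$$\rho=\frac{\gamma}{2\pi}\sum_n\nu_{n,M_n},\qquad \nu_{n,M}(X,Y)=\sum_{m<M}|\langle h_m|\psi\rangle|^2,\qquad \psi(q)=\sqrt s\,h_n(sq-X)e^{-isYq}. \tag{1}$$

Thus the local filling factor $\nu$ is the probability that a displaced, squeezed number state contains fewer than $M$ quanta. Related representations appear in [11,15]. The Friedel oscillations are the counterpart of the photon number oscillations of squeezed light [16]. From now on we study one level and drop the indices on $\nu$.

## III. One and two dimensional regimes

The guiding centers of the first $M$ states fill the ellipse $\mathcal E$ defined by $X^2/s^2+s^2Y^2\le2M$. Two numbers describe its shape,

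$$\alpha=\sqrt{2M}/s,\qquad \sigma=s/(2M)^{1/6}.$$

Here $\alpha$ is its half width and $\sigma^3$ is the curvature at its tips. We smooth the ellipse with the Wigner function $W_n=(-1)^n\pi^{-1}e^{-X^2-Y^2}L_n(2X^2+2Y^2)$ of the cyclotron motion:

$$\bar\nu(X,Y)=\int_{\mathcal E}W_n(X-X',Y-Y')\,dX'dY'.$$

This is a plateau for $\alpha\gg1$, and a semicircle times $h_n(Y)^2$ for $\alpha\ll1$. It contains both approximations of Ref. [2].

**Result 1.** *For each $n$ there are positive constants $c_n,C_n$ such that, for all sufficiently large $M$ and all $s\ge1$,*

$$c_n\min(\sigma^3,\sigma^{-1})\le\sup_{X,Y}|\nu-\bar\nu|\le C_n\min(\sigma^3,\sigma^{-1}). \tag{2}$$

To prove this we use a generating function, as was done for the LLL in [10]. Define

$$\Phi(t)=\int W_n(X-X',Y-Y')\,e^{-it(X'^2/s^2+s^2Y'^2)}\,dX'dY'.$$

The first factor in the integrand is the Wigner function of $\psi$. Mehler's formula therefore gives $\Phi=\sum_m|\langle h_m|\psi\rangle|^2(1-it)^m/(1+it)^{m+1}$.

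Consider the principal value integral of $\Phi\,e^{2iM\arctan t}/(2\pi it)$. By residues, the $m$th term contributes its weight times $+\frac12$ if $m<M$, and times $-\frac12$ otherwise. Termwise integration is allowed because $\psi$ has finite energy. The integral thus equals $\nu-\frac12$. With $e^{2iMt}$ in place of $e^{2iM\arctan t}$, it equals $\bar\nu-\frac12$. Hence

$$\nu-\bar\nu=\int_{-\infty}^\infty\frac{dt}{2\pi it}\,\Phi(t)\left[e^{2iM\arctan t}-e^{2iMt}\right], \tag{3}$$

and the bracket is at most $\min(2,\frac23M|t|^3)$ in modulus.

Since $W_n=L_n(-\nabla^2/2)W_0$, a Gaussian integral gives

$$\Phi=\frac{L_n(-\nabla^2/2)\,e^{-AX^2-BY^2}}{\sqrt{1+it/s^2}\sqrt{1+its^2}},\qquad A=\frac{it}{s^2+it},\qquad B=\frac{its^2}{1+its^2}. \tag{4}$$

The derivatives produce a polynomial in $A,B,AX,BY$. Also $\mathrm{Re}\,A=|A|^2\le1$ and $\mathrm{Re}\,B=|B|^2\le1$. With $G=|AX|^2+|BY|^2$ and $R^2=X^2/s^2+s^2Y^2$, it follows that

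$$|\Phi|\le C_n(1+t^2s^4)^{-1/4}e^{-G/2},\qquad G\ge\min(t^2,1)\,R^2/2s^2 . \tag{5}$$

Using only $|\Phi|\le C_n/(s|t|^{1/2})$ in Eq. (3) gives the upper bound $C_n/\sigma$.

Now let $\sigma\le1$. If $R^2\ge M$, Eq. (5) bounds the integral by a constant times

$$\int Mt^2e^{-Mt^2/4s^2}dt+e^{-M/4s^2}=O(\sigma^3).$$

If $R^2<M$, the point lies at a distance at least of order $\sqrt M/s$ from the boundary of $\mathcal E$, so $1-\bar\nu=O(s^2/M)$. For the number operator $\hat N$ we have $\|(\hat N-R^2/2)\psi\|=O(s\sqrt M+s^2)$. Chebyshev's inequality then gives $1-\nu=O(s^2/M)$ as well. Since $s^2/M=O(\sigma^3)$, the upper bound is proved.

For the lower bound it suffices to consider sequences with $M\to\infty$ along which $\sigma$ has a limit in $[0,\infty]$. Put $X=s\sqrt{2M}+d$. In each case Eq. (4) gives the limit of the integrand, and Eq. (5) justifies dominated convergence.

- If $\sigma\to0$, take $Y=0$ and $t=\frac12\sigma k(2M)^{-1/3}$. Then $\Phi e^{2iMt}\to L_n(k^2/2)e^{-k^2/4-ikd}$, and $\sigma^{-3}(\nu-\bar\nu)\to(h_n^2)''(d)/24$.
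- If the limit is finite and positive, take $t=k(2M)^{-1/3}$. Then $\Phi e^{2iMt}\to\int W_n(d-d',Y-Y')e^{-ik(2d'/\sigma+\sigma^2Y'^2)}dd'dY'$.
- If $\sigma\to\infty$, take the same $t$ and $d=\sigma b/2$. Then $\sigma\Phi e^{2iMt}\to h_n(Y)^2(\pi/ik)^{1/2}e^{-ikb}$.

In the last two cases the bracket in Eq. (3), divided by $e^{2iMt}$, tends to $e^{-ik^3/3}-1$. For suitable $Y$, the rescaled difference is then the Fourier transform, in $d$ or $b$, of a nonzero integrable function. It cannot vanish identically, which completes the proof.

The second case also gives the profile at the tips,

$$\nu\to\int W_n(d-d',Y-Y')\,\mathrm{Ai}_1\!\left(2d'/\sigma+\sigma^2Y'^2\right)dd'dY',\qquad \mathrm{Ai}_1(b)=\int_b^\infty\mathrm{Ai}(b')\,db' . \tag{6}$$

This extends Bender's regime [7] to all Landau levels. The function $\mathrm{Ai}_1$ is the known edge profile of the Wigner function of a Fermi sea [17].

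There are thus two crossovers. At $\sigma\sim1$ the LDA fails by a finite amount near the tips, while the bulk is still a plateau. At $\alpha\sim1$ the plateau disappears. For $\alpha\lesssim1$ the peak filling is of order $\alpha$, and the largest error relative to it is of order $M^{-1/3}$.

Both crossovers depend on the particle number, so trap frequencies alone cannot locate them. For $\Omega\to\omega_x$ at fixed $\omega_y>\omega_x$, one finds $s^2\simeq\kappa_y\omega_-^2/4\Omega^2\kappa_x$ and $\omega_+\simeq\kappa_x\kappa_y/\omega_-$. At chemical potential $\mu$ this gives

$$\alpha_n^2\simeq\frac{8\Omega^2}{\kappa_y^2}\left(\frac{\mu}{\omega_-}-n-\frac12\right).$$

The anisotropy proposed in Ref. [2] corresponds to $\alpha_0^2=2$ when the second level is about to fill. At fixed $N$, however, any anisotropy makes the cloud one dimensional as $\Omega\to\omega_x$.

## IV. Density Profiles

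Away from the tips we can resolve the oscillations. Write $X=-s\sqrt{2M}\cos\vartheta$ and define

$$w=\alpha\sin\vartheta,\qquad \lambda=\sqrt{1+s^{-4}\cot^2\vartheta},\qquad S(\vartheta)=M(2\vartheta-\sin2\vartheta).$$

Here $w(X)$ is the local half width of the ellipse, $\lambda=(1+w'^2)^{1/2}$ accounts for the slope of its boundary, and $S$ is its area to the left of $X$.

**Result 2.** *Fix $\delta>0$. For all $n\ge0$, $M\ge1$, $s\ge1$, all $Y$, and $\delta\le\vartheta\le\pi-\delta$,*

$$\nu=\int_{(Y-w)/\lambda}^{(Y+w)/\lambda}h_n(\xi)^2d\xi-\frac{h_n(Y+w)\,h_n(Y-w)}{s\sqrt{2M}\,\sin^2\vartheta}\cos S+O\!\left((n+1)^{3/2}r\right), \tag{7}$$

*where $r=(s^{-2}+M^{-1})/(s\sqrt M)$ and the implied constant depends only on $\delta$.*

The proof starts from Eq. (1). With $K_M(q,q')=\sum_{m<M}h_m(q)h_m(q')$, it reads

$$\nu=\iint h_n(\xi)h_n(\xi')\,e^{iY(\xi-\xi')}\;\frac1sK_M\!\left(\frac{X+\xi}s,\frac{X+\xi'}s\right)d\xi\,d\xi' . \tag{8}$$

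Let $q=-\sqrt{2M}\cos a$ and $q'=-\sqrt{2M}\cos b$, with $a,b\in[\delta/2,\pi-\delta/2]$. We show in the Appendix that, uniformly,

$$K_M=\frac{1}{2\pi\sqrt{2M\sin a\sin b}}\left[\frac{\sin\frac{S(a)-S(b)}2}{\sin\frac{a-b}2}-\frac{\cos\frac{S(a)+S(b)}2}{\sin\frac{a+b}2}\right]+O(M^{-3/2}). \tag{9}$$

This applies in Eq. (8) when $|\xi|$ and $|\xi'|$ are below a small multiple of $s\sqrt M$. In that range we use four facts:

- $a-\vartheta=O(|\xi|/s\sqrt M)$, and similarly for $b$.
- $S(a)/2=S(\vartheta)/2+\int_X^{X+\xi}w\,dX'$.
- $w'=O(s^{-2})$ and $w''=O(s^{-3}M^{-1/2})$.
- The factor multiplying the first sine in Eq. (9) equals $[1+O((a-b)^2)]/\pi(q-q')$.

Taylor expansion, together with $1/(s^2M)\le r$, gives

$$\frac{K_M}s=\frac{\sin\left[w(\xi-\xi')+\frac12w'(\xi^2-\xi'^2)\right]}{\pi(\xi-\xi')}-\frac{\cos\left[S+w(\xi+\xi')\right]}{2\pi s\sqrt{2M}\sin^2\vartheta}+O\!\left((1+\xi^2+\xi'^2)\,r\right). \tag{10}$$

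Equation (10) also holds for larger $\xi,\xi'$. Indeed, Mehler's formula gives $K_M(q,q)\le e\sum_me^{-m/M}h_m(q)^2=O(\sqrt M)$. So the left side and both explicit terms are $O(\sqrt M/s+(|\xi|+|\xi'|)/s^2)$, which the error term absorbs in that range.

We now insert Eq. (10) into Eq. (8). The momentum distribution of $h_n(\xi)e^{\pm iw'\xi^2/2}$ is $h_n(k/\lambda)^2/\lambda$, because $W_n$ is rotationally symmetric. Writing the sine as two exponentials therefore gives the first term of Eq. (7). The second follows from $\int h_ne^{ik\xi}d\xi=\sqrt{2\pi}\,i^nh_n(k)$. Finally, the Cauchy–Schwarz inequality gives $\int|h_n|=O((n+1)^{1/4})$ and $\int\xi^2|h_n|=O((n+1)^{5/4})$. These bound the error and complete the proof.

For $n=0$ and $s^2\sim M$, the first term of Eq. (7) is the density of Ref. [6]. The second term is the interference of two counterpropagating edge states centered at $Y=\pm w$. It disappears when they cease to overlap.

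At the center of the LLL the relative modulation is

$$-\frac{(-1)^M}{4M}\cdot\frac{2\alpha e^{-\alpha^2}}{\sqrt\pi\,\mathrm{erf}\,\alpha}.$$

The second factor is missing from the estimate of Ref. [2]. For the parameters of their Fig. 5(a), $\alpha^2\approx1.47$ and this factor is about $0.34$.

Integrating Eq. (8) over $Y$ sets $\xi=\xi'$. Equation (10) then gives the line density

$$\int\nu\,dY=2w-\frac{e^{-w^2}L_n(2w^2)}{s\sqrt{2M}\sin^2\vartheta}\cos S+O((n+1)r). \tag{11}$$

As the cloud widens, the oscillation in level $n$ vanishes and reverses sign exactly $n$ times at this order, once at each zero of $L_n$.

## V. Anharmonic traps

Let $U$ be the trap potential minus $\frac12\Omega^2(x^2+y^2)$, and let it vary slowly along $x$. In the Landau gauge

$$H=\tfrac12(-i\partial_x+2\Omega y)^2-\tfrac12\partial_y^2+U(\varepsilon x,y).$$

We take $U(z,y)=U_0(y)+U_1(z,y)$ with both terms smooth, $U_0\to\infty$ as $|y|\to\infty$, and $U_1$ bounded below. We require $U_1$ and its $z$ derivatives to be bounded by powers of $1+|z|$, uniformly in $y$. We keep $\Omega$ and $\mu$ fixed as $\varepsilon\to0$, so that $N\sim1/\varepsilon$.

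The transverse Hamiltonian

$$H_\perp(z,k)=\tfrac12(k+2\Omega y)^2-\tfrac12\partial_y^2+U(z,y)$$

has simple eigenvalues $e_n(z,k)$ and real normalized eigenfunctions $u_n(y;z,k)$, smooth in $(z,k)$. We observe the density at $\mathbf r=(x_0,y_0)$, with $z_0=\varepsilon x_0$ and $y_0$ fixed. We assume the following.

1. The set $e_0\le\mu'$ is bounded for some $\mu'>\mu$. Each Fermi curve $e_n=\mu$ is empty, or is a simple closed curve on which $\nabla e_n\ne0$.
2. The line $z=z_0$ misses each Fermi curve, or crosses it transversally at two points $k_-<k_+$.
3. Let $\mathcal A_n(E)$ be the area enclosed by $e_n(\varepsilon x,k)=E$ in the $(x,k)$ plane. Then $\mathcal A_n(\mu)/2\pi$ stays a fixed distance from the half integers.

The last condition keeps single particle levels away from $\mu$. Let $M_n$ be the integer nearest to $\mathcal A_n(\mu)/2\pi$, and define $\mu_n$ by $\mathcal A_n(\mu_n)=2\pi M_n$.

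For each orbit, let $S$ be the enclosed area to the left of $x_0$. Then $\mathcal T=d\mathcal A_n/dE$ is the period, and $\tau=dS/dE$ is the time spent to the left of $x_0$. Write $v_\pm=\partial_ke_n(z_0,k_\pm)$ and $u_\pm=u_n(y_0;z_0,k_\pm)$.

**Result 3.** *As $\varepsilon\to0$,*

$$\rho(\mathbf r)=\sum_n\left[\int_{k_-}^{k_+}\frac{dk}{2\pi}\,u_n(y_0;z_0,k)^2-\frac{u_+u_-}{\sqrt{|v_+v_-|}}\,\frac{\cos S}{\mathcal T\sin(\pi\tau/\mathcal T)}\right]+o(\varepsilon). \tag{12}$$

*The sum runs over the bands whose Fermi curve is crossed, and each bracket is evaluated at $E=\mu_n$.*

The second term is of order $\varepsilon$, since $\mathcal T\sim1/\varepsilon$. For a harmonic trap it agrees with Eq. (7). For $\Omega=0$ and separable $U$, it reduces to the one dimensional formula of [13].

For the proof, shift $x$ so that $x_0=0$. Choose a fixed energy window around $\mu$ in which assumptions 1 and 2 persist. Take smooth cutoffs $\chi,\chi_1$ supported in this window, with $\chi=1$ near $\mu$ and $\chi_1=1$ on the support of $\chi$.

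For small $\delta$, let $f$ fall smoothly from 1 to 0 across $[\mu-\delta,\mu+\delta]$. Let $F$ do the same across an interval at $\mu$ whose length is a small multiple of $\varepsilon$. The sharp Fermi step lies between two such functions $F$. It therefore suffices to prove Eq. (12) for $F(H)(\mathbf r,\mathbf r)$. We write $F=f+g$ and treat the two parts separately.

**Smooth part.** Let $H_0$ be $H$ with $U$ frozen at $z_0$. Put $V=H-H_0=\varepsilon x\,\partial_zU(z_0,y)+O(\varepsilon^2)$, where the remainder grows at most polynomially in $x$. Let $G_E=(H_0-E)^{-1}\delta_{\mathbf r}$.

For $E$ in a bounded set, each norm $\|x^jG_E\|$ is bounded by a power of $1/|\mathrm{Im}\,E|$. To see this, note that at one large negative energy the diamagnetic inequality bounds $G_E$ by the free Green's function. The resolvent identity extends the bound to other energies, because $[x,H_0]$ is bounded relative to $H_0$ and $[x,[x,H_0]]$ is constant.

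The difference of the two resolvents on the diagonal at $\mathbf r$ is

$$-\langle G_{\bar E}|V|G_E\rangle+\langle VG_{\bar E}|(H-E)^{-1}|VG_E\rangle .$$

Now $H_0$ commutes with complex conjugation combined with $x\to-x$, so $\overline{G_{\bar E}(x,y)}=G_E(-x,y)$. The term linear in $\varepsilon$ thus has an odd integrand and vanishes. The Helffer–Sjöstrand formula [18] converts these resolvent estimates into

$$f(H)(\mathbf r,\mathbf r)=\sum_n\int\frac{dk}{2\pi}f(e_n)\,u_n(y_0)^2+O_\delta(\varepsilon^2),\qquad \chi(H)\delta_{\mathbf r}=\chi(H_0)\delta_{\mathbf r}+O(\varepsilon). \tag{13}$$

The second estimate holds in $L^2$.

**Separation of bands.** We use first order adiabatic decoupling [19]. Weyl symbols in $(z,k)$ compose as $ab+\frac{\varepsilon}{2i}\{a,b\}+O(\varepsilon^2)$, where $\{a,b\}=\partial_ka\,\partial_zb-\partial_za\,\partial_kb$. For the symbols used here, the remainder is $O(\varepsilon^2)$ in operator norm [18,19].

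Let $\Lambda_n$ be the scalar operator with symbol $e_n$, flattened to a constant above the window. Let $J_n:L^2(\mathbb R)\to L^2(\mathbb R^2)$ have the compactly supported symbol $a_n+\varepsilon b_n$, with $a_n=\chi_1(e_n)u_n$. Then $HJ_n-J_n\Lambda_n=O(\varepsilon^2)$ provided that

$$(H_\perp-e_n)\,b_n=\tfrac i2\{H_\perp+e_n,a_n\}.$$

This equation is solvable because its right side is orthogonal to $u_n$. The terms containing $\chi_1'$ give $\{e_n,e_n\}=0$, and $\langle u_n|\{e_n,u_n\}\rangle=0$ by normalization. What remains is proportional to

$$\langle\partial_zu_n|H_\perp-e_n|\partial_ku_n\rangle-\langle\partial_ku_n|H_\perp-e_n|\partial_zu_n\rangle,$$

which vanishes since everything is real. Collecting the finitely many occupied bands into $J$ and $\Lambda$, we have

$$\|HJ-J\Lambda\|=O(\varepsilon^2),\qquad J^\dagger J=\chi_1(\Lambda)^2+O(\varepsilon). \tag{14}$$

Define the fixed Schwartz functions $\phi_n(x)=\int\frac{dk}{2\pi}e^{ikx}\chi(e_n(z_0,k))\,u_n(y_0;z_0,k)$. They vanish for bands that are not crossed. Freezing the symbol of $J$ at $z_0$ changes $J\phi$ by $O(\varepsilon)$ and turns it into $\chi(H_0)\delta_{\mathbf r}$. Hence Eq. (13) gives $\chi(H)\delta_{\mathbf r}=J\phi+O(\varepsilon)$.

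**Scalar bands.** We use the Bohr–Sommerfeld theorem for a scalar Weyl operator whose energy curves in a window are regular, simple and closed [20]. Its eigenvalues in the window are simple and obey $\mathcal A_n(E_m)=2\pi(m+\frac12)+O(\varepsilon)$. Between turning points its normalized eigenfunctions are

$$\psi_m=\mathcal T^{-1/2}\Big[\sum_\pm|v_\pm|^{-1/2}e^{i\Theta_\pm(x)}+O(\varepsilon)\Big],\qquad \Theta_\pm'=k_\pm,\qquad \Theta_+-\Theta_-=S-\frac\pi2 .$$

Linearizing the phases at $x=0$ gives, for $E_m$ near $\mu$,

$$|\langle\psi_m|\phi_n\rangle|^2=\frac1{\mathcal T}\left[\frac{u_+^2}{|v_+|}+\frac{u_-^2}{|v_-|}+\frac{2u_+u_-}{\sqrt{|v_+v_-|}}\sin S\right]+O(\varepsilon^2). \tag{15}$$

Let $\chi_\delta$ be a smooth cutoff equal to one on the support of $g$ and supported within $2\delta$ of $\mu$. That range contains $O(\delta/\varepsilon)$ levels, each of weight $O(\varepsilon)$. So $\chi_\delta(\Lambda)\phi$ and $g(\Lambda)\phi$ have norm $O(\sqrt\delta)$.

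Equation (14) implies $\|e^{itH}J-Je^{it\Lambda}\|=O(\varepsilon^2|t|)$, and the Fourier transform of $g$ obeys $\int|t\hat g(t)|dt=O(1/\varepsilon)$. Thus $g(H)J-Jg(\Lambda)=O(\varepsilon)$, and the same holds for $\chi_\delta$. The constants are independent of $\delta$ when $\varepsilon<\delta$. It follows that

$$g(H)(\mathbf r,\mathbf r)=\big\langle\chi_\delta(H)\chi(H)\delta_{\mathbf r}\,\big|\,g(H)\chi(H)\delta_{\mathbf r}\big\rangle=\langle\phi|g(\Lambda)|\phi\rangle+O(\varepsilon\sqrt\delta+\varepsilon^2).$$

**Summation.** It remains to sum Eq. (15) with the weights $g(E_m)$. The remainders contribute $O(\varepsilon\delta)$. By assumption 3, $F(E_m)$ equals 1 for $m<M_n$ and 0 otherwise. We use the variable $t=\mathcal A_n(E)/2\pi$, in which the levels sit at half integers and $dt=\mathcal T\,dE/2\pi$.

For the first two terms of Eq. (15), we apply the midpoint rule on each side of $t=M_n$. This gives

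$$\int\frac{dk}{2\pi}\,[\theta(\mu_n-e_n)-f(e_n)]\,u_n(y_0)^2+O_\delta(\varepsilon^2).$$

Adding Eq. (13) yields the first term of Eq. (12).

For the oscillating term, $dS/dt=2\pi\tau/\mathcal T$ stays away from $0$ and $2\pi$, and $d^2S/dt^2=O(\varepsilon)$. Therefore

$$\sin S(t)=\frac{\cos S(t-\frac12)-\cos S(t+\frac12)}{2\sin(\pi\tau/\mathcal T)}+O(\varepsilon).$$

We sum by parts. The unit jump of $g$ at $t=M_n$ produces the second term of Eq. (12). A second summation by parts bounds the rest by $O(\varepsilon\delta)+O_\delta(\varepsilon^2)$.

The total error is $O(\varepsilon\sqrt\delta)+O_\delta(\varepsilon^2)$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves Result 3.

## VI. Temperature effects

Let $F$ now be the Fermi function at temperature $T$. Within one level, $F(E_m)=\sum_{M>m}p_M$ with $p_M=F(E_{M-1})-F(E_M)\ge0$. In the harmonic trap, the grand canonical filling factor is therefore exactly $\sum_Mp_M\nu_{n,M}$. The bounds of Sections III and IV can be averaged with these weights.

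The proof in Section V also applies at fixed $T/\varepsilon$, without assumption 3. The Fermi function varies on the scale $\varepsilon$, and its tails outside the window contribute an exponentially small amount. Each bracket in Eq. (12) is then averaged over $M$ with the weights $p_M$.

The distribution $p_M$ has width of order one, so we may linearize in $M$. The smooth term is evaluated at $\mathcal A_n(\mu_n)=2\pi\sum_MMp_M$. For the oscillating term we use Poisson summation and $\int F(E)e^{it(E-\mu)}dE=-i\pi T/\sinh\pi Tt$, valid for $t\ne0$. The result is the replacement

$$\frac{\cos S}{\mathcal T\sin(\pi\tau/\mathcal T)}\;\longrightarrow\;T\sum_{j=-\infty}^{\infty}\frac{(-1)^j\cos(S+j\mathcal A_n)}{\sinh\left[\pi T(\tau+j\mathcal T)\right]}, \tag{16}$$

with the right side evaluated at $\mu$. Each return path carries the thermal factor familiar from quantum oscillations.

For $T\mathcal T\gg1$ the oscillations decay as $e^{-\pi T\min(\tau,\mathcal T-\tau)}$, so they vanish first in the middle of the cloud. At the center of a harmonic trap the factor is $e^{-\pi^2T/\omega_+}$. The damping scale is thus $\omega_+/\pi^2$, which sharpens the estimate $\omega_+$ of Ref. [2].

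## VII. Conclusion

Equations (2), (6) and (7) describe every Landau level of a rotating harmonic trap at arbitrary anisotropy. The bulk crossover is governed by $\alpha$ and the crossover at the tips by $\sigma$. Equation (12) shows that the Friedel law does not rely on the solvability of the harmonic trap. Density images can test the suppression factor $e^{-w^2}$ and the sign reversals in Eq. (11).

The results have limits. Once $w^2$ exceeds about $\ln M$, the Friedel term falls below our error bound, and Eq. (7) only bounds the oscillations. Equation (12) excludes turning points and Fermi curves that are crossed more than twice. We have not considered interactions.

## Appendix

We prove Eq. (9), whose diagonal case is known [21]. We may assume that $M$ is large, since both sides are uniformly bounded for bounded $M$. With $q=-\sqrt{2M}\cos a$, define

$$Z(a)=\sqrt{\cot(a/2)}\,(h_M+h_{M-1})(q)+i\sqrt{\tan(a/2)}\,(h_M-h_{M-1})(q).$$

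The relations $h_M'=\sqrt{2M}h_{M-1}-qh_M$ and $h_{M-1}'=qh_{M-1}-\sqrt{2M}h_M$ become

$$Z'=\tfrac i2S'Z-\frac{\bar Z}{2\sin a},\qquad S'=4M\sin^2a .$$

The Christoffel–Darboux formula takes the exact form

$$K_M=\frac1{8\sqrt{\sin a\sin b}}\left[\frac{\mathrm{Im}\,Z(a)\bar Z(b)}{\sin\frac{a-b}2}-\frac{\mathrm{Im}\,Z(a)Z(b)}{\sin\frac{a+b}2}\right]. \tag{A1}$$

Substitute $Z=\zeta-i\eta\bar\zeta$ with $\eta=1/(8M\sin^3a)$. This removes the leading coupling to $\bar Z$ and leaves

$$\zeta'=\frac i2\left(S'-\frac{\eta}{\sin a}\right)\zeta+i\eta'\bar\zeta+O(M^{-2}|\zeta|).$$

Hence

$$\zeta(a)=\zeta(b)\,e^{i[S(a)-S(b)]/2}\,[1+O(|a-b|/M)]. \tag{A2}$$

Moreover, $(|\zeta|^2)'=2\eta'\,\mathrm{Re}(i\bar\zeta^2)+O(M^{-2}|\zeta|^2)$. One integration by parts shows that $|\zeta|^2$ is constant up to a relative error $O(M^{-2})$.

At $a=\pi/2$, one of $h_M(0)$ and $h_{M-1}(0)$ vanishes, so $Z^2=i(-1)^M|Z|^2$. Stirling's formula gives

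$$|Z|^2=\frac4{\pi\sqrt{2M}}\left[1-\frac{(-1)^M}{4M}+O(M^{-2})\right].$$

At the same point, $\zeta=Z[1+(-1)^M\eta]/(1-\eta^2)$ with $\eta=1/8M$. The $1/M$ corrections cancel, so $|\zeta|^2=4[1+O(M^{-2})]/(\pi\sqrt{2M})$ throughout. Since $S(\pi/2)=\pi M$, Eq. (A2) gives

$$\mathrm{Im}\,Z(a)Z(b)=\frac4{\pi\sqrt{2M}}\cos\frac{S(a)+S(b)}2+O(M^{-3/2}).$$

For the other numerator we use the identity

$$\mathrm{Im}\,Z(a)\bar Z(b)=[1-\eta(a)\eta(b)]\,\mathrm{Im}\,\zeta(a)\bar\zeta(b)+[\eta(b)-\eta(a)]\,\mathrm{Re}\,\zeta(a)\zeta(b).$$

By Eq. (A2) it equals

$$\frac4{\pi\sqrt{2M}}\sin\frac{S(a)-S(b)}2+O(|a-b|M^{-3/2}).$$

Inserting both numerators into Eq. (A1) proves Eq. (9).
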